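\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Secant Planes and the Quadratic Syzygies of General Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C\subseteq \PP^r$ be a general nonspecial curve of degree at most $2g-2$, or a general paracanonical curve of any level. We show that the $(p+2)$-secant $p$-planes to $C$ span $K_{p,2}(C,L)^{\vee}$ as soon as one such plane exists. When there are infinitely many, we identify $K_{p,2}(C,L)$ with the space of sections of a line bundle on the scheme parametrizing them. This is an analogue of the Geometric Syzygy Conjecture for the quadratic strand.
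\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper gives a geometric description of the quadratic syzygies of a general embedded curve. For a general canonical curve, the shape of the minimal free resolution is known by Voisin's Theorem \cite{V1}, \cite{V2}, of which Kemeny found a short proof in even genus \cite{K1}. The syzygies themselves are described by the Geometric Syzygy Conjecture, which extends Green's theorem on quadrics \cite{G} and was proved for general curves in \cite{K2}, \cite{K3}. By duality, it says that $K_{p,2}(C,\omega_C)^{\vee}$ is spanned by classes attached to the divisors of degree $p+2$ which span only a $p$-plane. \medskip

Such secant planes produce classes in $K_{p,2}(C,L)^{\vee}$ for other embeddings as well, \cite{GL2}. The Secant Conjecture of Green and Lazarsfeld \cite{GL1}, whose generic case is proved in \cite{FK1}, predicts that in large degree $K_{p,2}(C,L)$ vanishes when there are none. It does not say how much of $K_{p,2}(C,L)$ the secant planes account for when they do exist. We answer this question for general nonspecial curves of degree at most $2g-2$.\medskip

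Let $C$ be a smooth complex projective curve of genus $g\geq 4$, with canonical bundle $K$. Let $L$ be a base point free line bundle with $\HH^1(L)=0$. Write
$$V:=\HH^0(L),\qquad \dim V=r+1,\qquad e:=2g-2-\deg L=g-2-r,$$
and assume $e\geq 0$. Define
$$Z_m:=\{(D',D)\in C_{m+e}\times C_m \;|\; K(-D')\simeq L(-D)\},$$
with its scheme structure as a fibre of the difference map $C_{m+e}\times C_m\to \Pic^e(C)$. The divisors $D$ which occur are those that fail to impose independent conditions on $|L|$. The expected dimension of $Z_m$ is $2m-r-2$.\medskip

Fix $0\leq p\leq r-1$ and set $d:=r-1-p$. As recalled below, $K_{p,2}(C,L)^{\vee}$ is the kernel of the Koszul differential
$$\W^d V\otimes \HH^0(K)\to \W^{d-1}V\otimes \HH^0(K\otimes L).$$
A point $z=(D',D)\in Z_{p+2}$ gives a map $t:K(-D')\to L$ vanishing along $D$. Suppose $D$ spans exactly a $p$-plane, so that $\HH^0(K(-D'))$ has a basis $\omega_0,\ldots,\omega_d$. The \emph{secant class} of $z$ is
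$$\gamma_z:=\sum_{i=0}^d(-1)^i\, t\omega_0\wedge\cdots\wedge\widehat{t\omega_i}\wedge\cdots\wedge t\omega_d\otimes\omega_i\;\in\; K_{p,2}(C,L)^{\vee},$$
cf.\ \cite[Lemma 2.5]{T}. It is nonzero and well defined up to scale. If $D$ spans a smaller space, we set $\gamma_z:=0$.

\begin{thm}\label{main}
Assume $2p+2\geq r$ and $\gon(C)\geq r-p$. Assume that each of $Z_{p+1}$, $Z_{p+2}$ is empty or of the expected dimension. Then there are a line bundle $\LL$ on $Z_{p+2}$ and an injective map
$$\Phi: K_{p,2}(C,L)\to \HH^0(Z_{p+2},\LL)$$
whose composition with evaluation at any point $z$ is a nonzero multiple of $\gamma_z$. If $2p+2>r$, then $\Phi$ is an isomorphism. If $Z_{p+2}$ is reduced, then the secant classes span $K_{p,2}(C,L)^{\vee}$.
\end{thm}

For general curves this covers every $p$ for which there is a secant plane at all.

\begin{thm}\label{general}
Let $(C,L)$ be one of the following:
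\begin{enumerate}
\item[(i)] a general curve with a general line bundle of degree $g+r$, where $3\leq r\leq g-2$;
\item[(ii)] a general paracanonical curve of genus $g\geq 5$ and level $\ell\geq 2$, that is, $L=K\otimes\eta$ with $\eta$ of order $\ell$, so that $r=g-2$.
\end{enumerate}
If $2p+2<r$, then $Z_{p+2}$ is empty. If $2p+2\geq r$, then the secant classes span $K_{p,2}(C,L)^{\vee}$. If $2p+2>r$, then $K_{p,2}(C,L)\simeq \HH^0(Z_{p+2},\LL)$.
\end{thm}

For a paracanonical curve of even genus, the first secant planes to appear are finite in number. The same method shows that their Pl\"ucker points span the ambient space of the Grassmannian.

\begin{thm}\label{complex}
In the situation of Theorem \ref{general}, suppose $g=2k$ and $\deg L=2g-2$. Then $C\subseteq\PP^{2k-2}$ has exactly $\binom{2k}{k}$ divisors of degree $k$ spanning a $(k-2)$-plane, and no linear complex contains all of these planes.
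\end{thm}

The problem behind this work is the Prym--Green Conjecture \cite{CEFS}, which predicts that $K_{k-3,2}(C,K\otimes\eta)=0$ for a general paracanonical curve of genus $2k$. \emph{We do not prove this vanishing.} Its odd genus counterpart is a theorem \cite{FK2}. In even genus it has been verified in a finite range \cite{CEFS}, \cite{PW}, and it fails at level two in genus $8$ and $16$, \cite{CFVV}, \cite{T}. What Theorem \ref{general} gives, in every even genus and at every level, is that secant planes account for each group $K_{p,2}$ which the conjecture predicts to be nonzero. The conjecture is therefore equivalent to the statement that they account for the whole quadratic strand.\medskip

The proof takes place on a product of two symmetric powers of $C$. Pushing one line bundle forward to the second factor produces $K_{p,2}(C,L)$. Pushing it to the first factor produces one half of an Eagon--Northcott complex attached to $Z_{p+2}$. Exchanging the factors in a second product moves the other half to $C_e$, where the cohomology in question vanishes for reasons of dimension. As in \cite{K1}, one step rests only on the fact that multiplication by a positive integer is invertible, see Lemma \ref{contraction}.\medskip

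The computation of Koszul cohomology on symmetric products is due to Voisin \cite{V1} and Ein--Lazarsfeld \cite{EL}. The closest earlier work is that of Truong \cite[\S 2]{T}, who compares the two projections in order to show that the Prym--Green determinant is invariant under $\eta\mapsto\eta^{-1}$. Lemmas \ref{exchange} and \ref{contraction} are taken from that paper. The comparison is made there in a range where there are no secant planes. Our contribution is to carry it into the range where they exist, and to identify the term which they contribute.

\subsection{Preliminaries}
Let $M_L$ be the kernel of $V\otimes\OO_C\to L$. Since $\HH^1(L)=0$, we have $K_{p,2}(C,L)=\HH^1(\W^{p+1}M_L\otimes L)$. As $M_L$ has rank $r$ and determinant $L^{-1}$, Serre duality gives
\begin{equation}\label{dual}
K_{p,2}(C,L)^{\vee}\simeq \HH^0(\W^dM_L\otimes K)\subseteq \W^dV\otimes \HH^0(K).
\end{equation}

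Let $C_m$ be the $m$-th symmetric power of $C$, with $C_0$ a point. Let $\mathcal{D}\subseteq C\times C_m$ be the universal divisor and let $q$ be the projection to $C_m$. For a line bundle $F$ on $C$, set
$$F^{[m]}:=q_*(F\otimes \OO_{\mathcal{D}}),\qquad N_F:=\det F^{[m]},\qquad P_F:=\mathrm{R}q_*(F(-\mathcal{D})).$$
The value of $m$ will be clear from the context. The complex $P_F$ is represented by a map of vector bundles in degrees $0,1$. Its derived fibre at $D$ is $\RG(F(-D))$, and $\det P_F\simeq N_F^{-1}$. Let $F^{(m)}$ be the line bundle on $C_m$ obtained by descending $F^{\boxtimes m}$. Then
$$N_K\simeq\omega_{C_m},\qquad N_{F\otimes G}\simeq N_F\otimes G^{(m)}.$$

For a complex of vector bundles $P=[P^0\to P^1]$, we write $\W^jP$ for the complex with $\W^{j-i}P^0\otimes\Sym^iP^1$ in degree $i$. It is the alternating summand of $P^{\otimes j}$, and so is functorial on the derived category. We set $\W^jP:=0$ for $j<0$. The bundle $N_F$ is the alternating summand of the direct image of $F^{\boxtimes m}$ under $C^m\to C_m$. The K\"unneth formula thus gives
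\begin{equation}\label{kunneth}
\RG(C_m,N_F)\simeq\W^m\RG(C,F).
\end{equation}
In particular, $\HH^0(N_F)=\W^m\HH^0(F)$ and $\HH^m(N_F)=\Sym^m\HH^1(F)$. These formulae hold in families, see \cite[\S 2.3]{T}.

\section{The proof}
Let $\Delta\subseteq C_a\times C_b$ be the divisor of pairs having a point in common.

\begin{lem}\label{exchange}
For line bundles $F,G$ on $C$ we have
$$\RG(C_a,N_F\otimes\W^bP_G)\simeq\RG\big(C_a\times C_b,(N_F\boxtimes N_G)(-\Delta)\big)\simeq\RG(C_b,N_G\otimes\W^aP_F).$$
\end{lem}
\begin{proof}
View $G(-\mathcal{D})$ as a family of line bundles on $C$ parametrized by $C_a$. The associated family of determinant bundles on $C_b$ is $(\OO\boxtimes N_G)(-\Delta)$. By the relative form of (\ref{kunneth}), its derived direct image on $C_a$ is $\W^bP_G$. The projection formula gives the first isomorphism, and the second follows by symmetry.
\end{proof}

The identification of direct images in this proof commutes with base change. Under it, the inclusion $\OO(-\Delta)\subseteq\OO$ corresponds to the exterior power of the natural map $P_G\to\RG(G)\otimes\OO$.\medskip

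If $b<\gon(C)$, then every effective divisor of degree $b$ imposes independent conditions on $|K|$. We then have a vector bundle $E$ on $C_b$, of rank $g-b$ and determinant $N_K^{-1}$, defined by
$$0\to E\to\HH^0(K)\otimes\OO_{C_b}\to K^{[b]}\to 0.$$
The cohomology sheaves of $P_K$ are $E$ and $\HH^1(K)\otimes\OO\simeq\OO$. Write $\mathrm{tr}:P_K\to\OO[-1]$ for the resulting map.

\begin{lem}\label{contraction}
Let $b<\gon(C)$ and $a\geq1$. On $C_b$ there is an exact triangle
$$\W^aE\to\W^aP_K\to\W^{a-1}P_K[-1]\to\W^aE[1].$$
The composition $\W^aP_K\to\W^{a-1}P_K[-1]\to\cdots\to\OO[-a]$ is $\pm a!\,\W^a\mathrm{tr}$.
\end{lem}
\begin{proof}
Write $P_K=[P^0\to P^1]$. Let $I\subseteq P^1$ be the image of $P^0$, which is the kernel of $\mathrm{tr}:P^1\twoheadrightarrow\OO$. Locally $\Sym P^1=(\Sym I)[y]$, and contraction with $\mathrm{tr}$ is $\partial/\partial y$. In characteristic zero this is surjective with kernel $\Sym I$. It commutes with the differential. With suitable signs we obtain a short exact sequence of complexes
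$$0\to\W^a[P^0\to I]\to\W^aP_K\to\W^{a-1}P_K[-1]\to0,$$
whose first term is quasi-isomorphic to $\W^aE$. The last claim is the identity $\partial^ay^a/\partial y^a=a!$.
\end{proof}

The next lemma is the usual construction of the Eagon--Northcott complexes. Our projective bundles parametrize one-dimensional quotients.

\begin{lem}\label{EN}
Let $P=[P^0\to P^1]$ be a map of vector bundles on a smooth variety $Y$, and set $f:=\rk P^0-\rk P^1$. Let $\pi:Z\to Y$ be the projectivization of the cokernel. Assume that $Z$ is empty or of dimension $\dim Y-f-1$. Then for every $d\geq0$ there is an exact triangle
$$(\W^{f-d}P)^{\vee}\otimes\det P\to\W^dP\to\mathrm{R}\pi_*\OO_Z(d)[-d]\xrightarrow{+1}$$
in which the second map is induced by $\Sym^dP^1\to\pi_*\OO_Z(d)$.
\end{lem}
\begin{proof}
After adding an acyclic summand we may assume $s:=\rk P^1>0$. Inside the projective bundle $\PP(P^1)$, the scheme $Z$ is the zero locus of $P^0\to\OO(1)$. By hypothesis it has codimension $\rk P^0$. So $\OO_Z(d)$ is resolved by the Koszul complex with $\W^iP^0\otimes\OO(d-i)$ in degree $-i$.

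The subcomplex of terms with $i\leq d$ pushes forward to $\W^dP[d]$. The terms with $d<i<d+s$ push forward to zero. The term with $i=d+s+j$, for $j\geq0$, has only a top direct image, namely
$$\W^{d+s+j}P^0\otimes(\Sym^jP^1)^{\vee}\otimes(\det P^1)^{-1}\simeq\big(\W^{f-d-j}P^0\otimes\Sym^jP^1\big)^{\vee}\otimes\det P.$$
This sits in total degree $-i+s-1=-d-1-j$. Hence the quotient complex pushes forward to $(\W^{f-d}P)^{\vee}\otimes\det P\,[d+1]$. Shifting and rotating gives the triangle.
\end{proof}

From now on we work under the hypotheses of Theorem \ref{main}. Set
$$n:=p+2,\qquad L':=K^{\otimes2}\otimes L^{-1}.$$
Then $n+d=r+1$ and $n+d+e=g-1$. The hypotheses say that $d\leq n-1$ and $d<\gon(C)$. The condition $2p+2>r$ means $d\leq n-2$. For $m\in\{n-1,n\}$, define
$$T_m:=\RG\big(C_{m+e}\times C_d,\,(N_K\boxtimes N_{L'})(-\Delta)\big).$$

We first compute $T_m$ on the factor $C_{m+e}$. The complex $P_{L'}$ on $C_{m+e}$ has rank $f=g-1-m$. The fibre of its cokernel at $D'$ is
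$$\HH^1(L'(-D'))=\mathrm{Hom}(K(-D'),L)^{\vee}.$$
By relative duality, the projectivization of this cokernel represents the pairs consisting of $D'$ and a nonzero map $K(-D')\to L$ up to scale. This is the scheme $Z_m$. Its expected dimension $2m-r-2$ equals $(m+e)-f-1$, so Lemma \ref{EN} applies. Set $\LL:=\pi^*N_K\otimes\OO_{Z_m}(d)$. Lemmas \ref{exchange} and \ref{EN} give maps
$$\rho_m^i:\HH^i(T_m)\to\HH^{i-d}(Z_m,\LL).$$

\begin{prop}\label{key}
For $m\in\{n-1,n\}$, the map $\rho^i_m$ is injective for $i\leq2m-n-1$ and bijective for $i\leq2m-n-2$.
\end{prop}
\begin{proof}
Set $j:=f-d=e+n-m$, so that $j\in\{e,e+1\}$. By Lemma \ref{EN}, it is enough to show that
$$\HH^i\big(C_{m+e},\,N_K\otimes(\W^jP_{L'})^{\vee}\otimes N_{L'}^{-1}\big)=0\quad\text{for }i<2m-n.$$
By Serre duality and Lemma \ref{exchange}, this group is dual to
\begin{equation}\label{swap}
\HH^{m+e-i}\big(C_{m+e},N_{L'}\otimes\W^jP_{L'}\big)\simeq\HH^{m+e-i}\big(C_j,N_{L'}\otimes\W^{m+e}P_{L'}\big).
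\end{equation}

We claim that on $C_j$ the complex $P_{L'}$ is a vector bundle in degree zero. Otherwise there is a nonzero map $K(-G)\to L$ for some $G\in C_j$. Its zero divisor $D$ has degree $j-e\leq1$, and $\HH^1(L(-D))\simeq\HH^1(K(-G))\neq0$. This is impossible, as $L$ is nonspecial and base point free.

The right hand side of (\ref{swap}) is therefore a cohomology group of a vector bundle on a variety of dimension $j$. It vanishes if $m+e-i>j$, that is, if $i<2m-n$.
\end{proof}

We now compute on the factor $C_d$. Set $a:=n+e$. Then the bundle $E$ on $C_d$ has rank $g-d=a+1$.

\begin{lem}\label{koszul}
We have $K_{p,2}(C,L)\simeq\HH^d(C_d,\W^aE\otimes N_{L'})$.
\end{lem}
\begin{proof}
We have $\W^aE\simeq E^{\vee}\otimes N_K^{-1}$ and $N_L\otimes N_{L'}\simeq N_K^{\otimes2}$. So the right hand side is Serre dual to $\HH^0(E\otimes N_L)=\HH^0(C_d,N_L\otimes P_K)$. On $C_1=C$ we have $P_L=M_L$. By Lemma \ref{exchange},
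$$\HH^0(C_d,E\otimes N_L)=\HH^0(C,K\otimes\W^dM_L)$$
as subspaces of $\HH^0(K)\otimes\W^dV$. Now apply (\ref{dual}).
\end{proof}

Tensor the triangle of Lemma \ref{contraction} with $N_{L'}$ and take cohomology. By Lemmas \ref{exchange} and \ref{koszul}, we obtain an exact sequence
\begin{equation}\label{les}
\HH^{d-2}(T_{n-1})\to K_{p,2}(C,L)\xrightarrow{\iota}\HH^d(T_n)\to\HH^{d-1}(T_{n-1}).
\end{equation}
We define $\Phi:=\rho^d_n\circ\iota$.

\begin{lem}\label{evaluate}
The composition of $\Phi$ with evaluation at $z=(D',D)\in Z_n$ is a nonzero multiple of $\gamma_z$.
\end{lem}
\begin{proof}
We ignore nonzero scalars. Let $t:K(-D')\to L$ be the map given by $z$. By the description of the second map in Lemma \ref{EN} and by base change, the functional in question is
$$\HH^d(C_d,\W^aE\otimes N_{L'})\to\HH^d(C_d,N_{L'(-D')})=\Sym^d\HH^1(L'(-D'))\xrightarrow{t^d}\mathbb{C}.$$
The first map comes from restriction to $\{D'\}\times C_d$. It is thus induced by
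$$\varphi:\W^aE\to\OO(-D')^{(d)}\subseteq\OO_{C_d},$$
the $a$-th exterior power of $E\to\HH^0(K)\otimes\OO\to\HH^0(K|_{D'})\otimes\OO$. Regard $\varphi$ as a section of $E\otimes N_{K(-D')}$. By Serre duality, our functional is the image of this section under the map $E\otimes N_{K(-D')}\to E\otimes N_L$ induced by $t$.

The $a$-th exterior power of $\HH^0(K)\to\HH^0(K|_{D'})$ is an element
$$w\in\W^a\HH^0(K)^{\vee}\simeq\W^{d+1}\HH^0(K).$$
It equals $\omega_0\wedge\cdots\wedge\omega_d$ if $h^0(K(-D'))=d+1$, and it is zero otherwise. By Laplace expansion, $\varphi$ is the image of $w$ under
$$\W^{d+1}\HH^0(K)\to\HH^0(K)\otimes\W^d\HH^0(K)=\HH^0(K)\otimes\HH^0(N_K).$$
Applying $\W^dt$ to the second factor gives $\gamma_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} with $m=n-1$ shows that $\HH^i(T_{n-1})=0$ whenever $i\leq n-3$ and $i<d$. As $d\leq n-1$, this applies to $i=d-2$. So $\iota$ is injective by (\ref{les}). Proposition \ref{key} with $m=n$ shows that $\rho^d_n$ is injective. Hence $\Phi$ is injective.

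If $d\leq n-2$, then $\HH^{d-1}(T_{n-1})=0$ as well, and $\rho_n^d$ is bijective. So $\Phi$ is an isomorphism.

Finally, suppose $Z_n$ is reduced. By Lemma \ref{evaluate}, an element of $K_{p,2}(C,L)$ killed by every $\gamma_z$ maps to a section of $\LL$ vanishing at every point. This section is zero, and so the element is zero.
\end{proof}

\begin{rem}
The Prym--Green group $K_{k-3,2}$ in genus $2k$ has $n=k-1$ and $d=k$. The dimension bound in Proposition \ref{key} gives nothing in this case, which is why the argument does not decide the conjecture.
\end{rem}

\section{General and paracanonical curves}
It remains to check the hypotheses on $Z_m$. The image of the differential of the Abel--Jacobi map at $D$ is the annihilator of $\HH^0(K(-D))$, \cite[Ch.\ IV]{ACGH}. So the difference map is smooth at $(D',D)$ if and only if
\begin{equation}\label{transverse}
\HH^0(K(-D'))\cap\HH^0(K(-D))=0\quad\text{in }\HH^0(K).
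\end{equation}
Suppose every component of $Z_m$ contains such a point. Then $Z_m$ is a generically smooth local complete intersection of the expected dimension, and hence is reduced.

\begin{lem}\label{level}
Let $(C,\eta)$ be general of level $\ell\geq2$ and let $L=K\otimes\eta$. Then $Z_m$ is empty for $2m<g$. For $g\leq2m\leq 2g-2$, every component of $Z_m$ contains a point satisfying (\ref{transverse}).
\end{lem}
\begin{proof}
Here $e=0$ and $Z_m$ is the fibre of the difference map over $\xi:=\eta^{-1}$. Set $m_0:=\lceil g/2\rceil$. We first treat $m\leq m_0$. The conditions are open and the moduli space of level $\ell$ curves is irreducible, so one example is enough.

Take a smooth rational curve with $g$ elliptic tails $E_1,\ldots,E_g$ attached. Its Jacobian is $\prod E_i$. Choose $\xi=(\xi_1,\ldots,\xi_g)$ with each $\xi_i$ of order $\ell$. Take a one-parameter smoothing $\mathcal{C}$ with regular total space and Brill--Noether general generic fibre, together with a section through the rational component. The point $\xi$ extends to a torsion section of the relative Jacobian $\mathcal{J}$. The Abel--Jacobi map extends to $\mathcal{C}\to\mathcal{J}$. It contracts the rational component to the origin and maps each $E_i$ isomorphically onto the $i$-th factor. Consider the map of fibre products over the base
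$$\delta:\mathcal{C}^m\times\mathcal{C}^m\to\mathcal{J},\qquad(x,y)\mapsto\textstyle\sum x_i-\sum y_i.$$
On the central fibre, $\delta(x,y)=\xi$ forces every tail to contain one of the $2m$ points. This is impossible if $2m<g$, which proves the first claim.

Now let $m=m_0$. For $I\subseteq\{1,\ldots,g\}$ write $E_I:=\prod_{i\in I}E_i$. On the central fibre, the points $u=\sum x_i$ with $\delta(x,y)=\xi$ lie in the union of the sets
$$E_I\cap(\xi+E_{I'}),\qquad|I|=|I'|=m,\quad I\cup I'=\{1,\ldots,g\}.$$
Each of these is a translate of $E_{I\cap I'}$, of dimension $2m-g$. At a general point $u$ of such a set, both $u$ and $u-\xi$ have exactly $m$ nonzero coordinates. For any $(x,y)$ lying over $u$, the $x_i$ are therefore smooth points, one on each tail indexed by $I$. The same holds for the $y_i$ and $I'$. Since $I\cup I'$ is everything, $\delta$ is smooth at $(x,y)$.

On the generic fibre we have $m<\gon(C)$, so $(x,y)\mapsto\sum x_i$ is finite on $\delta^{-1}(\xi)$. The image of each component of $\delta^{-1}(\xi)$ thus has dimension at least $2m-g$, and its specialization contains one of the sets above. By properness, the closure of the component contains a smooth point of $\delta$. So $\delta$ is smooth at the general point of the component. This settles the case $m=m_0$.

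For $m>m_0$ we use induction. Let $Y$ be a component of $Z_m$, so that $\dim Y\geq2m-g\geq2$. Neither projection $Y\to C_m$ is constant. Indeed, otherwise $Y$ would lie in a linear system $|D|$ with $h^0(D)\geq2m-g+1\geq3$. Then $h^1(D)\geq m$ and $h^0(D)h^1(D)>g$, contrary to the Brill--Noether Theorem.

Fix $x\in C$. The divisor $x+C_{m-1}$ is ample on $C_m$. Its two pullbacks to $Y$ are nef and numerically nonzero, and their sum is ample. By the Hodge index theorem their product is numerically nonzero. So the locus in $Y$ where both $D'$ and $D$ contain $x$ is nonempty, of dimension at least $2(m-1)-g$. It lies in $(x,x)+Z_{m-1}$, and by induction it contains a whole component of this set. Condition (\ref{transverse}) is preserved on adding $x$ to both divisors. Hence it holds at some point of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In case (i), $Z_m$ is a general fibre of the difference map. By generic smoothness it is empty or smooth of dimension $2m-r-2$. In case (ii), Lemma \ref{level} shows that $Z_m$ is empty or reduced of dimension $2m-r-2$. In both cases $L$ is nonspecial, and it is base point free because $Z_1$ is empty. If $2p+2<r$, then the expected dimension of $Z_{p+2}$ is negative, so it is empty. If $2p+2\geq r$, then $r-p\leq r/2+1\leq g/2<\gon(C)$, so Theorem \ref{main} applies.
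\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
We have $\gon(C)>k$. The scheme $Z_{k-1}$ is empty, and $Z_k$ is finite and reduced. The length of $Z_k$ is the self-intersection of $W_k$ in the Jacobian, which is $\theta^{2k}/(k!)^2=\binom{2k}{k}$ by Poincar\'e's formula. The fibre of $Z_k$ over $D$ is $\PP(\HH^1(L(-D)))$. So each $D$ which occurs does so once, and $U_D:=\HH^0(L(-D))$ has dimension $k$. We must show that the lines $\W^kU_D$ span $\W^kV$.

For $a\leq k$, set $S_a:=\RG\big(C_a\times C_k,(N_K\boxtimes N_L)(-\Delta)\big)$. The inclusion $\OO(-\Delta)\subseteq\OO$ and the trace on $C_a$ give maps
$$\tau_a:\HH^a(S_a)\to\HH^a(C_a,N_K)\otimes\HH^0(C_k,N_L)=\W^kV.$$
Computed on the second factor, $\tau_a$ is induced by $\W^a\mathrm{tr}$. By Lemma \ref{contraction}, $\tau_k$ is a nonzero multiple of the composition
$$\HH^k(S_k)\to\HH^{k-1}(S_{k-1})\xrightarrow{\tau_{k-1}}\W^kV.$$
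The first map is surjective, since $\HH^{k+1}(C_k,\W^kE\otimes N_L)=0$.

Next we compute $\tau_{k-1}$ on the first factor. As $Z_{k-1}$ is empty, $P_L$ on $C_{k-1}$ is the rank $k$ bundle $M:=\ker(V\otimes\OO\to L^{[k-1]})$. The transpose of $\tau_{k-1}$ is the natural map
$$\W^kV^{\vee}\to\HH^0(C_{k-1},\det M^{\vee})\simeq\HH^0(C_{k-1},N_L)=\W^{k-1}V.$$
This is the standard isomorphism, as $\dim V=2k-1$. Thus $\tau_k$ is surjective.

Finally we compute $\tau_k$ on the first factor, where $P_L=[V\otimes\OO\to L^{[k]}]$ has rank $k-1$. By Lemma \ref{EN}, $\W^kP_L$ is a sum of skyscraper sheaves of length one in degree $k$, one at each of our divisors $D$. So $\HH^k(S_k)$ is the direct sum of the one-dimensional local cohomology groups $\HH^k_D(N_K\otimes\W^kP_L)$.

Near $D$, choose a rank $k-1$ quotient of $L^{[k]}$ onto which $V\otimes\OO$ surjects. Taking kernels gives a quasi-isomorphic subcomplex $[A\to\OO]$ of $P_L$, where $A\subseteq V\otimes\OO$ is a subbundle with fibre $U_D$ at $D$. On the summand belonging to $D$, the map $\tau_k$ factors as
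$$\HH^k_D(N_K\otimes\W^kP_L)\to\HH^k_D(N_K\otimes\W^kA)\to\HH^k_D(N_K)\otimes\W^kV\xrightarrow{\mathrm{Res}}\W^kV.$$
The source is killed by the maximal ideal of $D$, and the first two maps are $\OO$-linear. So its image in the third term is contained in the socle of $\HH^k_D(N_K)$ tensored with $\W^kU_D$. Hence $\tau_k$ maps this summand into $\W^kU_D$. Since $\tau_k$ is surjective, these lines span $\W^kV$.
\end{proof}

\end{document}
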